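\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}[proposition]{Claim}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\Mg{\mathfrak{M}}
\def\Wc{\mathcal{W}}
\def\Qc{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\LARGE Maximal graphs over unbounded domains}

\bigskip

{\small
\noindent{\bf Abstract.} We determine the domains of $\R^n$ on which the Dirichlet problem for the maximal hypersurface equation has at most one bounded solution. The criterion is Wiener's test at infinity, applied to the unit neighborhood of the complement. When uniqueness fails, the bounded solutions with given spacelike data form a line. We also show that a complete manifold of nonnegative Ricci curvature supports at most two disjoint maximal graphs with zero boundary values. No uniform gradient bound is assumed in either result.

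\smallskip
\noindent{\bf Keywords.} Maximal graphs $\cdot$ Isolated singularities $\cdot$ Wiener's test

\smallskip
\noindent{\bf Mathematics Subject Classification.} 53C50 $\cdot$ 53C42 $\cdot$ 35J93 $\cdot$ 31B15
}

\section{Introduction}

In 1982, Bartnik and Simon \cite{BS} solved the Dirichlet problem for maximal graphs in Minkowski space over an arbitrary bounded domain. Over unbounded domains the solution need not be unique. Mazet \cite{Ma} proved that in the plane {\em bounded} solutions are unique, in parallel with the work of Collin and Krust \cite{CK} on minimal graphs. In dimension $n\geq3$ this fails outside a compact set, a case studied by Klyachin \cite{Kl} and by Hong and Yuan \cite{HY}. To our knowledge, it has remained open to decide on which domains of $\R^n$ uniqueness holds. We settle this problem here.

Let $K\subset\R^n$, $n\geq2$, be a non-empty closed set, which may have isolated points. Following Alarc\'on and Souam \cite{AS}, we say that $\varphi:K\to\R$ satisfies the {\em spacelike condition} if $|\varphi(p)-\varphi(q)|<|p-q|$ whenever $p\neq q$. Let $\Mg_\varphi$ be the space of bounded continuous functions on $\R^n$ that equal $\varphi$ on $K$ and are maximal in $\R^n-K$, with the supremum norm. Write $E^r$ for the closed $r$-neighborhood of a set $E$, and $B_s$ for the open ball of radius $s$ about the origin. For $n\geq3$ set
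\[
\Wc_r(K)=\sum_{j\geq0}2^{-j(n-2)}\Capa\big((K\cap\overline B_{2^j})^r\big),
\]
where $\Capa$ is the Newtonian capacity.

\begin{quote}
{\bf Theorem I.} {\em Let $\varphi:K\to\R$ be bounded and satisfy the spacelike condition.
\begin{enumerate}[\rm(i)]
\item If $n=2$ or $\Wc_1(K)=\infty$, then $\Mg_\varphi$ has exactly one element.
\item If $n\geq3$ and $\Wc_1(K)<\infty$, then the mean value at infinity
\[
\mathfrak a(u)=\lim_{s\to\infty}\frac1{|B_s|}\int_{B_s}u
\]
exists for every $u\in\Mg_\varphi$, and $\mathfrak a$ is an order-preserving isometry of $\Mg_\varphi$ onto $\R$.
\end{enumerate}}
\end{quote}

The uniqueness in (i) holds for arbitrary boundary values (Proposition \ref{pro:two}), so Mazet's theorem is recovered. The criterion differs from the one for harmonic functions, because every point of $K$ counts as a unit ball. For instance, if $K=\mathbb Z^d\times\{0\}\subset\R^n$, uniqueness holds exactly when $d\geq n-2$, although $K$ has zero capacity.

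The second question we treat is how many disjoint domains can carry a nonzero solution with zero boundary values. For minimal graphs, Meeks \cite{Me} conjectured that the answer is two. Li and Wang \cite{LW} proved finiteness, Tkachev \cite{Tk} obtained the bound three in the plane, and the bound two appears in the recent preprints \cite{P1,P2}. For maximal graphs, the only result we know is due to Fern\'andez and L\'opez \cite[Theorem 5.3]{FL}. It concerns simply connected planar domains, assumes $|\nabla u|\leq1-\epsilon$, and gives a bound that depends on $\epsilon$.

We work in a Lorentzian product $\M\times\R_1$. A {\em graph supported on} a non-empty open set $\Omega\subset\M$ is a continuous function $u:\M\to[0,\infty)$ with $\{u>0\}=\Omega$ that is maximal in $\Omega-S$. Here $S$ is a discrete, relatively closed and possibly empty subset of $\Omega$ consisting of {\em upward cone points}, that is, points $p$ at which $u(x)=u(p)+\dist(x,p)+o(\dist(x,p))$.

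\begin{quote}
{\bf Theorem II.} {\em Let $\M$ be a complete connected Riemannian manifold of dimension $n\geq2$ with $\Ric\geq0$, and let $o\in\M$.
\begin{enumerate}[\rm(i)]
\item There are no three graphs with pairwise disjoint supports.
\item If two graphs have disjoint supports, then each of them satisfies $\liminf_{R\to\infty}R^{-1}\sup_{B(o,R)}u>0$.
\item If $\M=\R^n$, the support $\Omega$ of any graph satisfies $\limsup_{R\to\infty}|\Omega\cap B_R|/|B_R|\geq1/2$.
\end{enumerate}}
\end{quote}

Two complementary half-spaces show that all three statements are sharp. They follow from a reduction to linear potential theory.

\begin{quote}
{\bf Theorem III.} {\em Let $\M$ be as in Theorem II and let $u$ be a graph supported on $\Omega$. Then
\[
v(y)=\max\Big\{0,\ \sup_{x\in\Omega}\Big(u(x)-\frac{\dist(x,y)^2}{u(x)}\Big)\Big\}
\]
is $2$-Lipschitz and subharmonic on $\M$, and $u\leq v\leq2u$.}
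\end{quote}

The strategy for Theorem I comes from \cite{AS}, where maximal graphs over a compact manifold with finitely many singularities are used to construct harmonic diffeomorphisms. There the singular points are treated as Dirichlet data. One removes small neighborhoods of them, solves with a Lipschitz extension of the data, and passes to the limit, and the spacelike condition excludes light rays. Each puncture opens into an end of hyperbolic type, which is what suggests thickening $K$.

We apply this scheme to arbitrary closed sets. The new point is that light rays are also excluded, uniformly, wherever two bounded solutions with the same boundary values are a definite distance apart. Their difference satisfies a uniformly elliptic equation there, however degenerate the data are. The function in Theorem III is a sup-convolution in the spirit of Caffarelli \cite{Ca}. Theorem II is deduced from it by the heat kernel form \cite{CKe} of the Friedland--Hayman argument \cite{FH}.

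Section \ref{sec:pre} collects the results we quote. Section \ref{sec:I} proves Theorem I, and Section \ref{sec:II} proves Theorems III and II. Section \ref{sec:ex} discusses the hypotheses.

\section{Preliminaries}\label{sec:pre}

The manifold $\M\times\R_1$ carries the metric $\langle\cdot,\cdot\rangle_\M-dt^2$. For a smooth function $u$ with $|\nabla u|<1$, put $W=(1-|\nabla u|^2)^{-1/2}$ and
\[
\Qc u=W^{-1}\Div(W\nabla u)=\Delta u+W^2\,\nabla^2u(\nabla u,\nabla u).
\]
Such a function is {\em maximal} if $\Qc u=0$. The comparison principle holds for $\Qc$ on bounded open sets.

Suppose $\M=\R^n$ and $u$ is maximal. The induced metric on the graph has inverse $g^{ij}=\delta_{ij}+W^2u_iu_j$. We denote its Laplacian, gradient and norm by $\Delta_u$, $\nabla_u$ and $|\cdot|_u$. The coordinates $x_i$ and the height $u$ are harmonic for this metric, so $\Delta_u\psi=g^{ij}\psi_{ij}$ for any $\psi(x)$. The shape operator $A$ is trace free, and
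\[
\Delta_uW=|A|^2W,\qquad |\nabla_uW|_u^2\leq\tfrac{n-1}n|A|^2W^2
\]
(see \cite{CY,BS}). Consequently
\begin{equation}\label{eq:logW}
\Delta_u\log W\geq\frac1{n-1}|\nabla_u\log W|_u^2.
\end{equation}

We use the following known results.

\smallskip
\noindent{\bf(A)} \cite[Theorem 4.1]{BS}. Let $G\subset\R^n$ be bounded and open, and let $f:\R^n\to\R$ have Lipschitz constant less than $1$. Then there is a function, continuous on $\overline G$ and maximal in $G$, that equals $f$ on $\partial G$.

\smallskip
\noindent{\bf(B)} Let $L=\Div(a\nabla\,\cdot\,)$ on $\R^n$, where $a$ is symmetric, measurable and $I\leq a\leq\lambda I$. Let $f\geq0$ be Lipschitz with $Lf\leq0$ weakly. If $n=2$, then $f$ is constant, by the logarithmic cut-off argument. If $n\geq3$, the mean of $f$ over $B_s$ is at most $C\inf_{B_s}f$ \cite[Theorem 8.18]{GT}. Also for $n\geq3$, the $L$-capacitary potential of a compact set $E\subset\overline B_{2s}$ relative to $B_{4s}$ is at least $c\,s^{2-n}\Capa(E)$ on $\overline B_{2s}$, by the Green function bounds of \cite{LSW}. The constants $c,C>0$ depend only on $n$ and $\lambda$.

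\smallskip
\noindent{\bf(C)} For $s\in(0,1)$, let $\kappa(s)$ be the first Dirichlet eigenvalue of $-d^2/dx^2+x\,d/dx$ on the half-line $(a,\infty)$ of standard Gaussian measure $s$. It is strictly decreasing in $s$, and $\kappa(1/2)=1$. It is convex as a function of $a$ (Beckner--Kenig--Pipher, see \cite{CKe}; this also follows from \cite{BrL}). Hence
\begin{equation}\label{eq:kappa}
\kappa(s)+\kappa(1-s)\geq2.
\end{equation}

\smallskip
\noindent{\bf(D)} Let $\M$ be complete with $\Ric\geq0$, and let $\mu_t=p_t(o,\cdot)\,dV$, where $p_t$ is the heat kernel of $\partial_t-\Delta$. This is a probability measure. The kernel and its first derivatives satisfy Gaussian upper bounds, and $\int\dist(o,\cdot)^{2k}d\mu_t\leq C_kt^k$ \cite{LY}. By Bakry and Ledoux \cite{BL}, $\mu_t$ satisfies the isoperimetric inequality of the Gaussian measure of variance $2t$. Gaussian rearrangement \cite{Eh} then gives, for every Lipschitz $v\geq0$ with $0<\mu_t(\{v>0\})<1$,
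\begin{equation}\label{eq:FK}
2t\int|\nabla v|^2d\mu_t\geq\kappa\big(\mu_t(\{v>0\})\big)\int v^2d\mu_t.
\end{equation}

\section{The space of bounded maximal graphs. Proof of Theorem I}\label{sec:I}

Throughout this section $\M=\R^n$ and $\Omega=\R^n-K$.

Given $r,R>0$, cover $\overline B_R$ by $J$ balls of radius $r$. For any set $E$, the neighborhood $E^R$ is then covered by $J$ translates of $E^r$. By subadditivity of the capacity,
\begin{equation}\label{eq:radius}
\text{the finiteness of $\Wc_r(K)$ does not depend on $r>0$.}
\end{equation}

We begin with a quantitative exclusion of light rays. The computation is a variant of Bartnik's interior gradient estimate \cite{Ba}. What matters here is that the comparison function $g$ is allowed to have slope one.

\begin{claim}\label{cl:grad}
Given $\Lambda,m>0$, there are $\rho$ and $C$, depending only on $n,\Lambda,m$, with the following property. Let $G\subset\R^n$ be open and let $u,g:G\to[-\Lambda,\Lambda]$, with $u$ maximal and $g$ locally $1$-Lipschitz. Suppose that $u(x_0)-g(x_0)\geq m$ and that
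\[
D=\{x\in G:\ |x-x_0|\leq\rho,\ u(x)-g(x)\geq m/2\}
\]
is at distance at least $m/8$ from $\R^n-G$. Then $W(x_0)\leq C$.
\end{claim}

\begin{proof}
Put $\theta=\min\{1/4,\,m/(32\Lambda)\}$ and $\rho=1+2\Lambda/\theta$. Let $\tilde g$ be the mollification of $g$ with radius $m/16$, defined on $G'=\{x:\dist(x,\R^n-G)>m/16\}$. On $G'$ set
\[
\psi=(1-2\theta)\tilde g+\theta\big(\sqrt{1+|x-x_0|^2}-1\big)+\frac{3m}4,\qquad\eta=u-\psi.
\]
We have $|\nabla\psi|\leq1-\theta$ and $|\nabla^2\psi|\leq C_1(n,m)$, and also $|(1-2\theta)\tilde g-g|\leq m/8$. It follows that
\[
\eta(x_0)\geq m/8,\qquad\eta\leq2\Lambda,\qquad\{\eta>0\}\subset D.
\]
Since $D$ is a compact subset of $G'$, for every $N>0$ the function $\log W+N\log\eta$ attains its maximum over $\{\eta>0\}$ at some point $x_1$.

At $x_1$ we have $\nabla_u\log W=-N\nabla_u\eta/\eta$. By \eqref{eq:logW},
\[
0\geq\frac{N^2}{n-1}\frac{|\nabla_u\eta|_u^2}{\eta^2}+N\frac{\Delta_u\eta}\eta-N\frac{|\nabla_u\eta|_u^2}{\eta^2}.
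\]
Since $-\Delta_u\eta=g^{ij}\psi_{ij}\leq nC_1W^2$, this gives
\begin{equation}\label{eq:max}
\Big(\frac N{n-1}-1\Big)|\nabla_u\eta|_u^2\leq2n\Lambda C_1W^2\quad\text{at }x_1.
\end{equation}

Suppose that $|\nabla u|\geq1-\theta/2$ at $x_1$. Then
\[
\langle\nabla u,\nabla\eta\rangle\geq|\nabla u|\,(|\nabla u|-1+\theta)\geq\theta/4,
\]
and hence $|\nabla_u\eta|_u^2\geq\theta^2W^2/16$. Fix $N=N(n,\Lambda,m)$ so large that this contradicts \eqref{eq:max}. Then $|\nabla u|(x_1)<1-\theta/2$, so $W(x_1)\leq\sqrt{2/\theta}$. Therefore $W(x_0)\leq\sqrt{2/\theta}\,(16\Lambda/m)^N$.
\end{proof}

Next we carry out the exhaustion. Let $f:\R^n\to\R$ be bounded and $1$-Lipschitz, with $f=\varphi$ on $K$. One such function is $\inf_{p\in K}(\varphi(p)+|\cdot-p|)$, truncated at $\sup\varphi$. For $k\geq2$ put
\[
G_k=\{x\in B_k:\ \dist(x,K)>1/k\}.
\]
By (A) there is a continuous $u_k:\R^n\to\R$ that is maximal in $G_k$ and equals $(1-1/k)f$ outside $G_k$. It is $1$-Lipschitz, and $|u_k|\leq\sup|f|$. After passing to a subsequence, $u_k$ converges locally uniformly to a bounded function $u$ with $u=\varphi$ on $K$.

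\begin{claim}\label{cl:exist}
$u\in\Mg_\varphi$.
\end{claim}

\begin{proof}
Fix $\Lambda>\sup|f|$ and set
\begin{align*}
g_-(x)&=\max\Big\{-\Lambda,\ \sup_{p\in K}\big(\varphi(p)-|x-p|\big)\Big\},\\
g_+(x)&=\min\Big\{\Lambda,\ \inf_{q\in K}\big(\varphi(q)+|x-q|\big)\Big\}.
\end{align*}
Both functions are $1$-Lipschitz, take values in $[-\Lambda,\Lambda]$, and equal $\varphi$ on $K$. The supremum and the infimum are attained.

Let $x_0\in\Omega$. If $g_-(x_0)\geq g_+(x_0)$, there are $p,q\in K$ with
\[
\varphi(p)-\varphi(q)\geq|x_0-p|+|x_0-q|>0,
\]
contrary to the spacelike condition. Thus $3m:=g_+(x_0)-g_-(x_0)>0$. Changing all signs if necessary, we may assume $u(x_0)-g_-(x_0)\geq3m/2$. Then $u_k-g_-\geq m$ on a fixed small ball $B$ about $x_0$ for all large $k$.

We also have $u_k-g_-\leq2\dist(\cdot,K)+\Lambda/k$. So for large $k$ the set $\{u_k-g_-\geq m/2\}$ is at distance at least $m/5$ from $K$. Claim \ref{cl:grad} therefore applies to $u_k$ and $g_-$ in $G_k$, at every point of $B$. It bounds $|\nabla u_k|$ away from $1$ on $B$, uniformly in $k$. By interior elliptic estimates $u_k\to u$ smoothly near $x_0$, and $u$ is maximal there.
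\end{proof}

In particular $\Mg_\varphi\neq\emptyset$. The next statement involves no condition on the boundary values.

\begin{proposition}\label{pro:two}
Let $u_1,u_2$ be bounded maximal functions in $\Omega$ such that $w=u_1-u_2$ tends to $0$ at every point of $\partial\Omega$. Extend $w$ by $0$ to $K$, and suppose that $\sup w>0$. Then $n\geq3$, $\Wc_1(K)<\infty$, and
\[
\lim_{s\to\infty}\frac1{|B_s|}\int_{B_s}w=\sup w.
\]
\end{proposition}

\begin{proof}
Write $\sup w=2m$. The function $w$ is $2$-Lipschitz, so $w\leq2\dist(\cdot,K)$. Hence Claim \ref{cl:grad} applies at every point of $O=\{w>m\}$, with $G=\Omega$, to both pairs $(u,g)=(u_1,u_2)$ and $(u,g)=(-u_2,-u_1)$. Thus $|\nabla u_1|$ and $|\nabla u_2|$ are bounded away from $1$ on $O$.

Let $F(\xi)=\xi/\sqrt{1-|\xi|^2}$, and define
\[
a=\int_0^1DF(\nabla u_2+t\nabla w)\,dt\ \text{ on }O,\qquad a=I\ \text{ elsewhere}.
\]
Then $a$ is symmetric, $I\leq a\leq\lambda I$ for some $\lambda$, and $Lw=0$ in $O$, where $L=\Div(a\nabla\,\cdot\,)$. Test this equation with $\zeta\min\{1,(w-m)^+/\epsilon\}$, where $0\leq\zeta\in C_c^\infty(\R^n)$, and let $\epsilon\to0$. We find that $(w-m)^+$ is a weak subsolution on $\R^n$. So $h=m-(w-m)^+$ satisfies
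\[
Lh\leq0\ \text{ in }\R^n,\qquad\inf h=0,\qquad h=m\ \text{ on }K^{m/2}.
\]
As $h$ is not constant, (B) gives $n\geq3$.

Put $\sigma(s)=\min_{\overline B_s}h$, which decreases to $0$. By (B) the mean of $h$ over $B_s$ tends to $0$. Since $w$ is bounded, $0\leq2m-w\leq Ch$ for some $C$. This proves the assertion about the mean of $w$.

Finally, let $s\geq m/2$ and $E=(K\cap\overline B_s)^{m/2}\subset\overline B_{2s}$. The supersolution $h-\sigma(4s)$ is nonnegative on $B_{4s}$ and equals $m-\sigma(4s)$ on $E$. Comparing it with the capacitary potential of $E$ and using (B), we get
\[
\sigma(s)-\sigma(4s)\geq c\,\big(m-\sigma(4s)\big)\,s^{2-n}\Capa(E).
\]
For large $s$ we have $m-\sigma(4s)\geq m/2$. The left-hand sides are summable over $s=2^j$, so $\Wc_{m/2}(K)<\infty$. Now apply \eqref{eq:radius}.
\end{proof}

Claim \ref{cl:exist} and Proposition \ref{pro:two} prove Theorem I-(i). For the rest of the section assume $n\geq3$ and $\Wc_1(K)<\infty$.

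\begin{claim}\label{cl:onto}
For every $c\in\R$ there is $u\in\Mg_\varphi$ with $\mathfrak a(u)=c$.
\end{claim}

\begin{proof}
Let $R>0$ be a large number, to be fixed below. Split $K$ into the compact pieces $K_0=K\cap\overline B_1$ and $K_j=K\cap(\overline B_{2^j}-B_{2^{j-1}})$, $j\geq1$. Let $\nu$ be the sum of the equilibrium measures of the sets $(K_j)^R$. Since $\Wc_R(K)<\infty$, we have $\int(1+|y|)^{2-n}d\nu(y)<\infty$. Therefore
\[
P(x)=\int|x-y|^{2-n}d\nu(y)
\]
is positive and harmonic outside $K^R$. By dominated convergence, its mean over $B_s$ tends to $0$ as $s\to\infty$.

Equilibrium potentials increase with the set, so
\[
P(x)\geq\min\{1,(R/|x-p|)^{n-2}\}\quad\text{for every }p\in K.
\]
Hence the set $V=\{P<1/2\}$ is at distance at least $(2^{1/(n-2)}-1)R$ from $K^R$. In particular $V$ is open and $\min\{P,1/2\}$ is continuous. The estimates for positive harmonic functions give
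\[
|\nabla P|\leq C_n/R,\qquad|\nabla^2P|\leq C_n/R^2\quad\text{on }V.
\]

Choose $\Lambda>\max\{|c|,\sup|\varphi|\}$, put $\beta=2\Lambda/(1-e^{-1/2})$, and define
\[
b=\beta\big(1-e^{-\min\{P,1/2\}}\big).
\]
Then $0\leq b\leq\beta P$, and $b=2\Lambda$ outside $V$. For $R$ large, $b$ is $\frac12$-Lipschitz on $\R^n$. On $V$ we have $\Delta b=-\beta e^{-P}|\nabla P|^2$ and $\nabla^2b\leq\beta e^{-P}\nabla^2P$, so
\[
\Qc b\leq-\beta e^{-P}|\nabla P|^2\Big(1-\tfrac43\beta^2|\nabla^2P|\Big).
\]
Fix $R$ so large that the right-hand side is nonpositive. Then $c+b$ is a supersolution and $c-b$ is a subsolution in $V$.

Let $f_0$ be a $1$-Lipschitz extension of $\varphi$ with $|f_0|\leq\Lambda$, and set
\[
f=\max\{c-b,\ \min\{f_0,\,c+b\}\}.
\]
This is again a $1$-Lipschitz extension of $\varphi$, and it satisfies $|f|\leq\Lambda$ and $|f-c|\leq b$. Let $u_k$ and $u$ be constructed from $f$ as before Claim \ref{cl:exist}. The inequality
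\[
|u_k-c|\leq b+\Lambda/k
\]
holds outside $G_k$ by the definition of $u_k$, and outside $V$ because $b=2\Lambda$ there. By the comparison principle it also holds in $G_k\cap V$. In the limit $|u-c|\leq\beta P$, and so $\mathfrak a(u)=c$.
\end{proof}

Let $u_1\neq u_2$ belong to $\Mg_\varphi$, and let $w=u_1-u_2$. This function cannot take both signs, since by Proposition \ref{pro:two} its means would converge both to $\sup w>0$ and to $\inf w<0$. So, after relabeling, $w\geq0$ and its means converge to $\sup|w|$.

Taking one of the two functions from Claim \ref{cl:onto}, we see that $\mathfrak a$ is defined on all of $\Mg_\varphi$. By the previous paragraph it preserves order and distance, and by Claim \ref{cl:onto} it is onto. Theorem I is proved.

\section{Disjointly supported graphs. Proof of Theorems III and II}\label{sec:II}

In this section $\M$ is complete and connected, with $\Ric\geq0$. Every graph $u$ supported on an open set $\Omega$ is $1$-Lipschitz on $\M$, as one sees along minimizing geodesics. Let $v$ be the function in Theorem III, and write
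\[
f_x(y)=u(x)-\frac{\dist(x,y)^2}{u(x)},\qquad x\in\Omega.
\]

\begin{claim}
$v$ is $2$-Lipschitz and $u\leq v\leq2u$.
\end{claim}

\begin{proof}
The choice $x=y$ gives $v\geq u$. If $f_x(y)>0$, then $d=\dist(x,y)<u(x)$ and
\[
f_x(y)=\Big(1+\frac d{u(x)}\Big)\big(u(x)-d\big)\leq2u(y).
\]
Thus $v\leq2u$. Each function $\max\{0,f_x\}$ is $2$-Lipschitz, and hence so is $v$.
\end{proof}

\begin{claim}\label{cl:visc}
If $\phi$ is smooth, $\phi\geq v$ near $y$, and $\phi(y)=v(y)$, then $\Delta\phi(y)\geq0$.
\end{claim}

\begin{proof}
If $v(y)=0$, then $\phi$ has a local minimum at $y$ and we are done. Assume $v(y)>0$, and choose $x_k\in\Omega$ with $f_{x_k}(y)\to v(y)$. For large $k$ we have $\dist(x_k,y)<u(x_k)$ and $u(x_k)\geq v(y)/2$. After passing to a subsequence, either $u(x_k)\to\infty$ or $x_k$ converges to a point of $\Omega$.

\smallskip
\noindent{\em Case 1: $u(x_k)\to\infty$.} Adding $\dist(\cdot,y)^4$ to $\phi$, we may assume that $\phi>v$ on $B-\{y\}$, where $B$ is a small closed ball about $y$. Let $y_k$ minimize $\phi-f_{x_k}$ on $B$. Then
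\[
0\leq(\phi-v)(y_k)\leq(\phi-f_{x_k})(y)\to0,
\]
so $y_k\to y$. The Laplacian comparison theorem gives $\Delta\dist(x_k,\cdot)^2\leq2n$ in the barrier sense. Hence $\Delta\phi(y_k)\geq-2n/u(x_k)$, and we let $k\to\infty$.

\smallskip
\noindent{\em Case 2: $v(y)=f_x(y)$ for some $x\in\Omega$.} Put $z=u(x)$ and $d=\dist(x,y)<z$. The point $x$ is not an upward cone point. Otherwise, moving $x$ slightly toward $y$, or in any direction if $x=y$, would increase $f_x(y)$. So $u$ is maximal near $x$.

Let $\gamma:[0,1]\to\M$ be a minimizing geodesic from $y$ to $x$. Take a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ with $\gamma'=d\,e_n$. For an index $j$ and real numbers $\alpha,\beta$, put $\ell(t)=(1-t)\alpha+t\beta$ and
\[
\Gamma(s,t)=\exp_{\gamma(t)}\big(s\,\ell(t)e_j(t)\big),\qquad E(s)=\int_0^1|\partial_t\Gamma|^2dt.
\]
The energy $E(s)$ is at least the squared distance between $\Gamma(s,0)$ and $\Gamma(s,1)$. Since $\phi\geq f_{x'}$ near $y$ for every $x'\in\Omega$, the function
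\[
H(s)=E(s)-u(\Gamma(s,1))^2+\phi(\Gamma(s,0))\,u(\Gamma(s,1))
\]
is nonnegative near $s=0$, and $H(0)=0$.

Below, subscripts denote covariant derivatives in the frame, taken at $x$ for $u$ and at $y$ for $\phi$. Set $\tau=2z-\phi(y)=z+d^2/z>0$. The variation formulas for the energy give
\begin{align*}
H'(0)&=2(\beta-\alpha)d\,\delta_{jn}-\tau\beta u_j+z\alpha\phi_j,\\
H''(0)&=2(\beta-\alpha)^2-2\int_0^1\ell^2\langle R(e_j,\gamma')\gamma',e_j\rangle\,dt\\
&\qquad-2\beta^2u_j^2+2\alpha\beta u_j\phi_j-\tau\beta^2u_{jj}+z\alpha^2\phi_{jj}.
\end{align*}
Since $H'(0)=0$ for all $\alpha$ and $\beta$, we get $u_j=\phi_j=0$ for $j<n$, and
\[
u_n=\frac{2dz}{z^2+d^2},\qquad\phi_n=\frac{2d}z,\qquad W(x)=\frac{z^2+d^2}{z^2-d^2}.
\]

For $j<n$ take $\alpha=\beta=1$. Summing the inequalities $H''(0)\geq0$, we obtain
\begin{equation}\label{eq:tan}
z\sum_{j<n}\phi_{jj}\geq\tau\sum_{j<n}u_{jj}+2\int_0^1\Ric(\gamma',\gamma')\,dt.
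\end{equation}

For $j=n$ take $\alpha=1$ and $\beta=W=W(x)$. The curvature term vanishes. We have $W^2u_n^2=W^2-1$ and $Wu_n\phi_n=4d^2/(z^2-d^2)=2(W-1)$. So the terms without second derivatives add up to
\[
2(W-1)^2-2(W^2-1)+4(W-1)=0.
\]
Thus $z\phi_{nn}\geq\tau W^2u_{nn}$. Adding \eqref{eq:tan} and using $\Ric\geq0$, we conclude that
\[
z\,\Delta\phi(y)\geq\tau\Big(\sum_{j<n}u_{jj}+W^2u_{nn}\Big)=\tau\,\Qc u(x)=0.\qedhere
\]
\end{proof}

By Claim \ref{cl:visc}, $v$ satisfies the comparison principle with harmonic functions on small balls. Hence it is subharmonic, also in the sense of distributions. This proves Theorem III.

We turn to Theorem II. Let $u$ be supported on $\Omega\neq\M$, and set
\[
I(t)=\int v^2d\mu_t>0,\qquad s(t)=\mu_t(\Omega)\in(0,1).
\]
Notice that $\{v>0\}=\Omega$.

\begin{claim}\label{cl:growth}
For $t\geq1$ we have $I(t)\leq Ct$ and $tI'(t)\geq\kappa(s(t))\,I(t)$.
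\end{claim}

\begin{proof}
The first inequality follows from $v\leq v(o)+2\dist(o,\cdot)$ and (D). For the second, $\Delta v^2\geq2|\nabla v|^2$ in the sense of distributions. The Gaussian bounds allow us to differentiate under the integral and to integrate by parts. So $I'(t)\geq2\int|\nabla v|^2d\mu_t$, and \eqref{eq:FK} applies.
\end{proof}

\begin{proof}[Proof of Theorem II]
(i) Suppose that three graphs have pairwise disjoint supports, and let $I_i$ and $s_i$ be the corresponding functions. For each $t$, the smallest of the numbers $s_i(t)$ is at most $1/3$, and the other two have sum at most $1$. By \eqref{eq:kappa} and the monotonicity of $\kappa$,
\[
\sum_{i=1}^3\kappa(s_i(t))\geq2+\kappa(1/3)>3.
\]
Claim \ref{cl:growth} then gives $c\,t^{2+\kappa(1/3)}\leq I_1I_2I_3\leq Ct^3$ for all $t\geq1$, with $c>0$. This is impossible.

(ii) For two graphs the same argument gives $I_1I_2\geq ct^2$. Together with $I_i\leq Ct$, this yields $I_i(t)\geq c_1t$ for $t\geq1$, with $c_1>0$. For $R\geq1$, we bound $v_i^2$ outside $B(o,R)$ by a multiple of $R^{-2}\dist(o,\cdot)^4$ and use (D):
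\[
c_1t\leq I_i(t)\leq4\sup_{B(o,R)}u_i^2+C_2\frac{t^2}{R^2}.
\]
The choice $t=c_1R^2/(2C_2)$, for large $R$, gives $\sup_{B(o,R)}u_i\geq c_2R$ with $c_2>0$.

(iii) Take $o=0$. The Gaussian measure $\mu_t$ is an average of normalized Lebesgue measures on the balls $B_R$. As $t\to\infty$, the weight given to any bounded range of radii tends to $0$. If the upper density of $\Omega$ were less than $1/2$, we would therefore have $s(t)\leq s_0<1/2$ for large $t$. Claim \ref{cl:growth} would give $c\,t^{\kappa(s_0)}\leq I(t)\leq Ct$ for large $t$, with $\kappa(s_0)>1$. This is a contradiction.
\end{proof}

\section{On the hypotheses}\label{sec:ex}

Boundedness is needed in Theorem I. The half-space $K=\{x_1\leq0\}$ satisfies the hypothesis of (i), yet all the functions $k\max\{x_1,0\}$ with $|k|<1$ vanish on $K$ and are maximal in its complement. We do not characterize the domains on which uniqueness holds for arbitrary data without a boundedness assumption.

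Downward cone points cannot be allowed in Theorem II. The function
\[
u(x)=\int_{|x-p|}^1\frac{ds}{\sqrt{1+s^{2n-2}}}
\]
is positive in the unit ball about $p\in\R^n$, vanishes on its boundary, and is maximal away from $p$. There are infinitely many disjoint unit balls in $\R^n$.

Nor can the curvature assumption be dropped. On a half-space of hyperbolic $n$-space, let $r$ be the distance to the bounding hyperplane. Then
\[
u=\int_0^r\frac{ds}{\sqrt{1+\cosh^{2n-2}s}}
\]
is a smooth graph supported on that half-space, and hyperbolic space contains infinitely many disjoint half-spaces.

\end{document}
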